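\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eset}{\varnothing}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Reversible Markov chains with heavy-tailed weights]
{Spectrum of reversible Markov chains with heavy-tailed weights: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the transition matrix of the random walk on the complete graph with
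i.i.d.\ conductances of tail index $\alpha\in(0,2)$. Bordenave, Caputo and
Chafa\"i found the limiting spectral distribution of $K$ and expressed it
through the Poisson weighted infinite tree. We give a short proof of their
theorem which uses no local convergence of graphs or matrices. For $\alpha<1$,
a Fatou inequality bounds from below the probability of each shape of
trajectory, and these bounds are sharp because they add up to one. For
$\alpha\geq1$, Sylvester's law of inertia reduces the problem to the matrix of
conductances, whose limit we also derive. Convergence is almost sure in all
cases, and the additional hypothesis previously made at $\alpha=1$ is removed.
\end{abstract}

\maketitle

\section{Introduction}

Give each edge $\{i,j\}$ of the complete graph on $\{1,\ldots,n\}$, loops
included, a weight $U_{i,j}=U_{j,i}$. The weights are independent copies of a
variable $U\geq0$ with law $\cL$. The random walk on this network has kernel
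\begin{equation}\label{eq:K}
K_{i,j}=\frac{U_{i,j}}{\rho_i},\qquad \rho_i=\sum_{j=1}^nU_{i,j},
\end{equation}
with $K_{i,j}=\delta_{i,j}$ when $\rho_i=0$. By reversibility, its eigenvalues
are real. The \emph{empirical spectral distribution} (ESD) of an $n\times n$
matrix $M$ is $\mu_M=\frac1n\sum_j\delta_{\lambda_j(M)}$.

We assume that $\cL\in\mathbb{H}_\alpha$ for some $\alpha\in(0,2)$, which means
that $G(t)=\dP(U>t)$ is regularly varying of index $-\alpha$ at infinity. Put
\[
a_n=\inf\{a>0:nG(a)\leq1\},\qquad
w_n=\dE\bigl[U\ind_{\{U\leq a_n\}}\bigr],\qquad
\kappa_n=nw_n/a_n .
\]

\subsubsection*{Convergence of the ESD}
Our subject is the main result of Bordenave, Caputo and Chafa\"i~\cite{BCC}:
the convergence of the ESD (their Theorems 1.2--1.5), with the description of
the limits by means of Aldous's Poisson weighted infinite tree
(PWIT)~\cite{Aldous}. Their subsequent results, on fine properties of the limits
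and on the invariant measure, are not considered here. The limits $\mu_\alpha$
and $\wt\mu_\alpha$ are the expected spectral measures at the root of,
respectively, the adjacency operator of the PWIT and the random walk on it. They
depend only on $\alpha$ and are defined in Section~\ref{sec:op}. We write $\wto$
for weak convergence as $n\to\infty$. Almost sure statements hold for any
coupling of the matrices of different sizes.

The first statement concerns unnormalized weights. It goes back to Ben Arous
and Guionnet~\cite{BG} and to Belinschi, Dembo and Guionnet~\cite{BDG}. The
description of the limit by the PWIT is from~\cite{BCC}.

\begin{theorem}[I.i.d.\ matrix, $0<\alpha<2$]\label{th:iid}
Let $X$ be a real symmetric $n\times n$ matrix whose entries $X_{i,j}$,
$i\leq j$, are i.i.d.\ with a fixed law, $|X_{i,j}|$ having law
$\cL\in\mathbb{H}_\alpha$. Then a.s.\ $\mu_{a_n^{-1}X}\wto\mu_\alpha$. The law
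$\mu_\alpha$ is symmetric.
\end{theorem}

For the Markov matrix there are two regimes.

\begin{theorem}[Markov matrix, $1\leq\alpha<2$]\label{th:12}
If $\cL\in\mathbb{H}_\alpha$ with $\alpha\in[1,2)$, then a.s.\
$\mu_{\kappa_nK}\wto\mu_\alpha$.
\end{theorem}

When $\alpha>1$ we have $w_n\to\dE U$, so with the normalization $\dE U=1$
of~\cite{BCC} one may replace $\kappa_n$ by $n/a_n$. When $\alpha=1$,
Theorem~1.5 of~\cite{BCC} assumes that
$\liminf_n w_{\lfloor n^\varepsilon\rfloor}/w_n>0$ for some
$\varepsilon\in(0,1/2)$. We do not need this.

\begin{theorem}[Markov matrix, $0<\alpha<1$]\label{th:01}
If $\cL\in\mathbb{H}_\alpha$ with $\alpha\in(0,1)$, then a.s.\
$\mu_K\wto\wt\mu_\alpha$. The law $\wt\mu_\alpha$ is symmetric and supported in
$[-1,1]$. Its $\ell$th moment is the expected probability that the walk on the
PWIT, started at the root, is at the root at time $\ell$.
\end{theorem}

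\subsubsection*{Earlier proofs and the present one}
The proof in~\cite{BCC} explores the graph in order of decreasing weights and
shows that it converges locally to the PWIT. This is upgraded to convergence of
operators, first around one vertex and then around two, and combined with
tightness estimates. Collevecchio and Jung~\cite{CJ} extend Theorem~\ref{th:01}
by the same method, which is also used for nonsymmetric normalized matrices
in~\cite{BCCP,HL}. We know of no other proof of Theorems~\ref{th:12}
and~\ref{th:01}.

None of those steps is needed below. For Theorem~\ref{th:01} we follow a single
trajectory of the walk. As in Scheff\'e's lemma, only lower bounds are required,
so neither cycles nor small weights have to be estimated. Moments without
truncation were used earlier by Heiny and Yao~\cite{HY} for self-normalized
matrices with independent rows. Theorem~\ref{th:12} is deduced from
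Theorem~\ref{th:iid} by a deterministic comparison which allows $o(n)$ of the
row sums to be arbitrary. For Theorem~\ref{th:iid} the method is not new: we
truncate and compute moments as in Zakharevich~\cite{Z} and
\cite[Sections 2 and 9]{BG}. We include the argument so that
Theorem~\ref{th:12} and the identification of its limit are proved in full.

In \cite[Section 3.1]{BCC}, almost sure convergence is inferred from tightness
and $L^1$ convergence of Stieltjes transforms. These two facts alone give only
convergence in probability, which is the mode stated in~\cite{CJ}. Here the
almost sure statements come from summable bounds. For $\alpha<1$ the bound is a
concentration inequality for $K$ valid for every law $\cL$
(Lemma~\ref{le:conc}).

Section~\ref{sec:pwit} introduces the limiting objects, Section~\ref{sec:esd}
proves the theorems, and the Appendix deals with self-adjointness. Only textbook
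results are used without proof.

\section{Paths on the Poisson weighted infinite tree}\label{sec:pwit}

\subsection{The PWIT}
Let $\nu(dx)=\alpha x^{-\alpha-1}dx$ on $(0,\infty)$. If
$\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process on
$(0,\infty)$, then the $\xi_j=\Gamma_j^{-1/\alpha}$ form a Poisson process of
intensity $\nu$. Since $\Gamma_j/j\to1$, the sum $\sum_j\xi_j^2$ is a.s.\
finite, and so is $\sigma=\sum_j\xi_j$ when $\alpha<1$.

The vertex set $V$ of the PWIT consists of the finite words in the letters
$1,2,\ldots$, and the root is the empty word $\eset$. Each $v\in V$ is joined to
its children $vj$ by edges of weight $\xi_{vj}$, where the sequences
$(\xi_{vj})_{j\geq1}$, $v\in V$, are independent copies of $(\xi_j)_{j\geq1}$.

The link with $\cL$ is given by classical facts on regular variation
\cite[VIII.8, VIII.9, XIII.6]{Feller}. We have $a_n=n^{1/\alpha+o(1)}$, and
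$\dE U^p<\infty$ for $0<p<\alpha$. Let $\nu_n$ be the restriction of
$n\dP(U/a_n\in\cdot)$ to $(0,\infty)$. For all $b>0$ and $p>\alpha$,
\begin{equation}\label{eq:rv}
\nu_n((b,\infty))=nG(ba_n)\to b^{-\alpha},\qquad
\int_{(0,b]}x^p\,d\nu_n\to\int_0^bx^p\,d\nu .
\end{equation}
In particular $\nu_n\to\nu$ vaguely on $(0,\infty)$. If $\alpha<1$ and
$U_1,U_2,\ldots$ are independent copies of $U$, the stable limit theorem states
that
\begin{equation}\label{eq:stable}
a_n^{-1}(U_1+\cdots+U_n)\to\sigma\quad\text{in distribution},
\end{equation}
the limit having Laplace transform $\exp(-\Gamma(1-\alpha)t^\alpha)$.

\subsection{Limiting operators}\label{sec:op}
Let $\bT(u,v)$ be the weight of the edge $\{u,v\}$, or $0$ if there is no such
edge. For $b\in(0,\infty]$, let $\bT_b$ be obtained by setting to zero the
entries larger than $b$, so that $\bT_\infty=\bT$. These matrices define
symmetric operators on the space $\cD\subset\ell^2(V)$ of finitely supported
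vectors. By Proposition~\ref{pr:sa} their closures, denoted by the same letters,
are a.s.\ self-adjoint. Let $\mu_{\alpha,b}$ be the expectation of the spectral
measure of $\bT_b$ at $\delta_\eset$, and set $\mu_\alpha=\mu_{\alpha,\infty}$.
In~\cite{BCC} the edges may also carry signs. This gives the same measure, as
one sees by multiplying each $\delta_v$ by the product of the signs between
$\eset$ and $v$.

Self-adjoint operators which converge pointwise on a common core converge in the
strong resolvent sense \cite[Theorem VIII.25(a)]{RS}. Applied to finite
submatrices, this shows that the above spectral measures are measurable. Since
$\bT_b\delta_v=\bT\delta_v$ for each $v$ and all large $b$, it also shows that
\begin{equation}\label{eq:binf}
\mu_{\alpha,b}\to\mu_\alpha\quad\text{weakly as }b\to\infty .
\end{equation}

For $\alpha<1$, the sums $\rho(u)=\sum_v\bT(u,v)$ are positive and finite. The
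walk on the PWIT has kernel $\bK(u,v)=\bT(u,v)/\rho(u)$, with symmetric form
$\bS(u,v)=\bT(u,v)/\sqrt{\rho(u)\rho(v)}$. The Cauchy--Schwarz inequality gives
$\|\bS\|\leq1$. Let $\wt\mu_\alpha$ be the expectation of the spectral measure
of $\bS$ at $\delta_\eset$. It is supported in $[-1,1]$, and
\begin{equation}\label{eq:ret}
\int x^\ell\,d\wt\mu_\alpha=\dE\,\bS^\ell(\eset,\eset)=\dE\,\bK^\ell(\eset,\eset).
\end{equation}
Closed paths on a tree have even length, so $\wt\mu_\alpha$ is symmetric.

\subsection{Patterns}
The \emph{pattern} $\pi=(\pi_0,\ldots,\pi_\ell)$ of a path of length $\ell\geq1$
is obtained by renaming its vertices $1,2,\ldots,k$ in order of first visit. For
instance, $(7,4,7,9)$ has pattern $(1,2,1,3)$. We call $\pi$ \emph{closed} if
$\pi_\ell=1$. As $\pi_t\leq t+1$, there are finitely many patterns of length
$\ell$, and at most $\ell!$ closed ones.

Let $E$ be the set of unoriented edges and loops used by $\pi$, and let $m_e$ be
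the number of times $e\in E$ is crossed. The graph $(\{1,\ldots,k\},E)$ is
connected. Hence $|E|\geq k-1$, with equality exactly when it is a tree, in
which case we call $\pi$ a \emph{tree pattern}.

In the complete graph, the number of paths from vertex $1$ with pattern $\pi$ is
\[
N_{n,k}=(n-1)\cdots(n-k+1)\sim n^{k-1}.
\]
In the PWIT only tree patterns occur. The paths from $\eset$ with tree pattern
$\pi$ correspond to the injective maps $\phi:\{1,\ldots,k\}\to V$ which send $1$
to $\eset$ and edges to edges. For such a map, let $x^\phi_e$ be the weight of
$\phi(e)$. Let $s^\phi_v\in[0,\infty]$ be the total weight of the edges at
$\phi(v)$ which are not in $\phi(E)$.

\begin{lem}[Sum over paths]\label{le:mecke}
Let $\pi$ be a tree pattern, and let $s=(s_1,\ldots,s_k)$ consist of independent
copies of $\sigma$. For every measurable $f\geq0$,
\[
\dE\sum_\phi f(x^\phi,s^\phi)=\int\dE f(x,s)\,\nu^{\otimes E}(dx).
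\]
\end{lem}

When $\alpha\geq1$ we have $\sigma=\infty$, and we shall only use functions of
$x$.

\begin{proof}
The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives, for $d\geq0$ and
measurable $h\geq0$,
\begin{equation}\label{eq:mecke}
\dE\sum_{j_1,\ldots,j_d\text{ distinct}}
h\Bigl(\xi_{j_1},\ldots,\xi_{j_d},\sum_{j\notin\{j_1,\ldots,j_d\}}\xi_j\Bigr)
=\int\dE h(x,\sigma)\,\nu^{\otimes d}(dx).
\end{equation}
Root the tree of $\pi$ at $1$. Choosing $\phi$ amounts to choosing, for every
$v\leq k$, distinct last letters for the images of the children of $v$. For each
fixed $\phi$, the Poisson processes at $\phi(1),\ldots,\phi(k)$ are independent.
Without changing $\dE f(x^\phi,s^\phi)$, we may thus replace them by $k$
independent processes which are the same for all $\phi$. Now sum over $\phi$ and
apply \eqref{eq:mecke} to each of these $k$ processes in turn.
\end{proof}

\section{Convergence of the spectral distributions}\label{sec:esd}

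\subsection{Markov matrix, $0<\alpha<1$: Proof of Theorem~\ref{th:01}}
Fix $\ell\geq1$. Let $P_n(\pi)$ be the probability, averaged over the weights,
that the first $\ell$ steps of the walk with kernel $K$ started at $1$ have
pattern $\pi$. Define $P(\pi)$ in the same way for the walk on the PWIT started
at $\eset$.

\begin{lem}[Law of the pattern]\label{le:pattern}
For every pattern $\pi$ of length $\ell$, we have $P_n(\pi)\to P(\pi)$.
\end{lem}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:liminf}
\liminf_n P_n(\pi)\geq P(\pi)\quad\text{for all }\pi .
\end{equation}
Indeed, $P_n$ and $P$ are probability measures on the same finite set, so the
upper bound then follows from $P_n(\pi)=1-\sum_{\pi'\neq\pi}P_n(\pi')$.

We may assume that $\pi$ is a tree pattern, since otherwise $P(\pi)=0$. On
$(0,\infty)^E\times[0,\infty)^k$, consider the nonnegative continuous function
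\[
F(x,s)=\prod_{t=0}^{\ell-1}
\frac{x_{\{\pi_t,\pi_{t+1}\}}}{s_{\pi_t}+\sum_{e\in E:\,e\ni\pi_t}x_e}.
\]
Given the weights, the walk on the PWIT follows the path $\phi(\pi)$ with
probability $F(x^\phi,s^\phi)$. By Lemma~\ref{le:mecke},
\[
P(\pi)=\int\dE F(x,s)\,\nu^{\otimes E}(dx).
\]
In the complete graph, set
\[
x^n_e=a_n^{-1}U_e\quad(e\in E),\qquad
s^n_v=a_n^{-1}\sum_{j:\,\{v,j\}\notin E}U_{v,j}\quad(1\leq v\leq k).
\]
The walk follows the path $\pi$ itself with probability $F(x^n,s^n)$ if all
$x^n_e$ are positive, and with probability zero otherwise. The vectors $x^n$ and
$s^n$ are independent and $|E|=k-1$. By exchangeability of the vertices,
\[
P_n(\pi)=\frac{N_{n,k}}{n^{k-1}}\int\dE F(x,s^n)\,\nu_n^{\otimes E}(dx).
\]
In $s^n_v$, the terms with $j\leq k$ tend to zero in probability, and the sums
over $j>k$ are independent for different $v$. So $s^n\to s$ in distribution, by
\eqref{eq:stable}. It follows that $\nu_n^{\otimes E}\otimes\mathrm{Law}(s^n)$
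converges vaguely to $\nu^{\otimes E}\otimes\mathrm{Law}(s)$. As $F$ is an
increasing limit of compactly supported continuous functions, we obtain
\eqref{eq:liminf}.
\end{proof}

To control fluctuations we use the usual vertex exposure martingale. Removing a
vertex may change every row of $K$, but the total change is governed by a single
column sum.

\begin{lem}[Concentration]\label{le:conc}
There is an absolute constant $C$ such that, for every law $\cL$ on
$[0,\infty)$, all $n\geq8$ and all $\ell\geq1$,
\[
\dE\bigl(\tr K^\ell-\dE\tr K^\ell\bigr)^4\leq C\ell^4n^2 .
\]
\end{lem}

\begin{proof}
Let $K_{(i)}$ be the kernel \eqref{eq:K} obtained after setting to zero all
weights at vertex $i$, and put $Q_i=\sum_{j\neq i}K_{j,i}$. In passing from $K$
to $K_{(i)}$, a row $j\neq i$ loses its entry $K_{j,i}$, and its other entries
do not decrease. That row therefore changes by $2K_{j,i}$ in $\ell^1$ norm,
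while row $i$ changes by at most $2$. Products of Markov matrices have entries
in $[0,1]$, so
\begin{equation}\label{eq:remove}
\bigl|\tr K^\ell-\tr K_{(i)}^\ell\bigr|
=\Bigl|\sum_{t=0}^{\ell-1}\tr\bigl((K-K_{(i)})K_{(i)}^{\ell-1-t}K^t\bigr)\Bigr|
\leq2\ell(1+Q_i).
\end{equation}

Let $J$ be a set of $r\leq4$ vertices with $i\notin J$. For $j\in J$ we have,
with $0/0=0$,
\[
K_{j,i}\leq\frac{U_{j,i}}{\sum_{h\notin J}U_{j,h}} .
\]
These $r$ ratios involve disjoint sets of edges and are thus independent. By
symmetry each has mean at most $1/(n-r)\leq2/n$. Hence
$\dE\prod_{j\in J}K_{j,i}\leq(2/n)^r$. Expand $Q_i^4$ and group the terms
according to which of the four indices coincide. There are $15$ groups, and a
group with $r$ distinct indices has at most $n^r$ terms. Since $K_{j,i}\leq1$,
we get $\dE Q_i^4\leq15\cdot2^4<4^4$.

Let $\dE_i$ denote conditional expectation given $(U_{j,h})_{j,h\leq i}$, and
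put $\Delta_i=(\dE_i-\dE_{i-1})\tr K^\ell$. As $K_{(i)}$ does not depend on the
weights at $i$, we have $(\dE_i-\dE_{i-1})\tr K_{(i)}^\ell=0$. So
\eqref{eq:remove} gives $\|\Delta_i\|_4\leq4\ell\|1+Q_i\|_4\leq20\ell$.
Burkholder's inequality~\cite{Burk} states that
$\dE(\sum_i\Delta_i)^4\leq C_0\,\dE(\sum_i\Delta_i^2)^2$ for martingale
differences, with $C_0$ absolute. The right-hand side is at most
$C_0\,n\sum_i\dE\Delta_i^4\leq C_0(20\ell)^4n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:01}]
By exchangeability, Lemma~\ref{le:pattern} and \eqref{eq:ret},
\[
\frac1n\dE\tr K^\ell=\sum_{\pi\text{ closed}}P_n(\pi)
\to\sum_{\pi\text{ closed}}P(\pi)=\int x^\ell\,d\wt\mu_\alpha .
\]
By Lemma~\ref{le:conc}, $\frac1n\tr K^\ell$ deviates from its mean by more than
a fixed $\varepsilon>0$ with probability $O(n^{-2})$. The Borel--Cantelli lemma
shows that a.s.\ all moments of $\mu_K$ converge to those of $\wt\mu_\alpha$.
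These measures are supported in $[-1,1]$, so weak convergence follows.
\end{proof}

\subsection{I.i.d.\ matrix, $0<\alpha<2$: Proof of Theorem~\ref{th:iid}}
Set $A=a_n^{-1}X$. For $b\in(0,\infty)$, define the truncated and the centered
matrices
\[
Y_{i,j}=A_{i,j}\ind_{\{|A_{i,j}|\leq b\}},\qquad Z_{i,j}=Y_{i,j}-\dE Y_{1,1}.
\]

\begin{lem}[Truncated matrix]\label{le:trunc}
We have $\dE\mu_Z\wto\mu_{\alpha,b}$, and $\mu_{\alpha,b}$ is symmetric.
\end{lem}

\begin{proof}
Choose $p$ with $\alpha/2<p<\min(\alpha,1)$. Then
$|\dE Y_{1,1}|\leq b^{1-p}a_n^{-p}\,\dE U^p=o(n^{-1/2})$. By \eqref{eq:rv} and
the triangle inequality in $L^m$, for every integer $m\geq2$,
\[
n\,\dE|Z_{1,1}|^m\to c_m:=\int_0^bx^m\,d\nu .
\]
Grouping paths by pattern gives
\[
\frac1n\dE\tr Z^\ell=\sum_{\pi\text{ closed}}N_{n,k}\prod_{e\in E}\dE Z_{1,1}^{m_e}.
\]
A term vanishes if some $m_e$ equals $1$, and is $O(n^{k-1-|E|})$ otherwise. So
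only tree patterns contribute to the limit. For a closed tree pattern every
$m_e$ is even, and therefore
\[
\frac1n\dE\tr Z^\ell\to
M_\ell:=\sum_{\pi\text{ closed tree pattern}}\ \prod_{e\in E}c_{m_e}.
\]

We check that these are the moments of $\mu_{\alpha,b}$. Let $\psi_\ell(v)$ be
the sum, over paths of length $\ell$ from $\eset$ to $v$, of the product of the
entries of $\bT_b$ along the path. Lemma~\ref{le:mecke} gives
$\dE\psi_\ell(\eset)=M_\ell$. In particular
$\|\psi_\ell\|^2=\psi_{2\ell}(\eset)$ is a.s.\ finite. Since
$\langle\bT_b\delta_v,\psi_\ell\rangle=\psi_{\ell+1}(v)$ for all $v$, the vector
$\psi_\ell$ is in the domain of $\bT_b^*=\bT_b$ and is mapped to
$\psi_{\ell+1}$. Thus $\psi_\ell=\bT_b^\ell\delta_\eset$ and
$\int x^\ell\,d\mu_{\alpha,b}=M_\ell$.

Finally $c_m\leq c_2b^{m-2}$, so $M_\ell\leq\ell!\,B^\ell$ with
$B=\max(b,\sqrt{c_2})$. Carleman's condition
$\sum_\ell M_{2\ell}^{-1/(2\ell)}=\infty$ holds, so $\mu_{\alpha,b}$ is
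determined by its moments and convergence of moments implies weak convergence.
Its odd moments vanish, so it is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iid}]
Fix $z$ with $y=\operatorname{Im}z>0$, and write $g(\mu)=\int(x-z)^{-1}\mu(dx)$.
For real symmetric $M$ and $M'$, the difference of the resolvents at $z$ has
norm at most $2/y$ and has the rank of $M-M'$. Hence
\begin{equation}\label{eq:rank}
|g(\mu_M)-g(\mu_{M'})|\leq\frac{2\rank(M-M')}{ny}.
\end{equation}
The rank of $A-Y$ is at most its number of nonzero entries, whose mean is
$n^2G(ba_n)$. The rank of $Y-Z$ is at most one. By \eqref{eq:rv} and
Lemma~\ref{le:trunc},
\[
\limsup_n|\dE g(\mu_A)-g(\mu_{\alpha,b})|\leq2b^{-\alpha}/y .
\]
Letting $b\to\infty$ and using \eqref{eq:binf}, we find that
$\dE g(\mu_A)\to g(\mu_\alpha)$ and that $\mu_\alpha$ is symmetric.

We conclude with the concentration argument of~\cite{GL,BCCnh}. McDiarmid's
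inequality~\cite{McD} says that a real function of $n$ independent variables,
which changes by at most $c$ when one variable is changed, deviates from its
mean by more than $\varepsilon$ with probability at most
$2e^{-2\varepsilon^2/(nc^2)}$. Changing one of the $n$ independent vectors
$(X_{i,1},\ldots,X_{i,i})$ perturbs $A$ by a matrix of rank at most two. By
\eqref{eq:rank}, the inequality applies to the real and imaginary parts of
$g(\mu_A)$ with $c=4/(ny)$. The resulting bound is summable in $n$. So a.s.\
$g(\mu_A)\to g(\mu_\alpha)$ for all $z$ in a countable dense subset of the upper
half-plane, which implies $\mu_A\wto\mu_\alpha$.
\end{proof}

\subsection{Markov matrix, $1\leq\alpha<2$: Proof of Theorem~\ref{th:12}}
For $\varepsilon>0$, let $r_n(\varepsilon)$ be the number of vertices $i$ such
that $|\rho_i-nw_n|>\varepsilon nw_n$.

\begin{lem}[Most row sums are typical]\label{le:rows}
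If $\alpha\in[1,2)$, then a.s.\ $r_n(\varepsilon)/n\to0$.
\end{lem}

\begin{proof}
Since $\nu_n\to\nu$ vaguely and $\int_0^1x\,d\nu=\infty$, we have
$\kappa_n=\int_{(0,1]}x\,d\nu_n\to\infty$, that is, $a_n=o(nw_n)$. We claim that
\[
q_n:=\max_{0\leq m\leq n}
\dP\bigl(|U_1+\cdots+U_m-mw_n|>\varepsilon nw_n/2\bigr)\to0 .
\]
Fix $b>1$ and replace each $U_j$ by $U_j\ind_{\{U_j\leq ba_n\}}$. This changes
the sum with probability at most $nG(ba_n)$. By \eqref{eq:rv}, uniformly in
$m\leq n$, the new sum has variance $O(a_n^2)$, and its mean is within
$ba_n\,nG(a_n)=O(a_n)$ of $mw_n$. Chebyshev's inequality gives
$\limsup_nq_n\leq b^{-\alpha}$, and the claim follows as $b\to\infty$.

Now cut each row at the diagonal, as in \cite[Section 2]{BG}:
\[
\rho_i-nw_n=\sum_{j\leq i}(U_{i,j}-w_n)+\sum_{j>i}(U_{i,j}-w_n).
\]
The first sums are independent as $i$ varies, and so are the second sums. In
each of these two families, count the sums whose modulus exceeds
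$\varepsilon nw_n/2$. Each count is a sum of $n$ independent indicators of mean
at most $q_n$, and $r_n(\varepsilon)$ is at most the total of the two counts.
Hoeffding's inequality gives
$\dP(r_n(\varepsilon)>2n(q_n+\delta))\leq2e^{-2n\delta^2}$ for all $\delta>0$,
and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:12}]
As $\sum_nn\dP(U=0)^n<\infty$, a.s.\ all $\rho_i$ are positive for large $n$.
Then $\kappa_nK=D^{-1}A$, where $A=(U_{i,j}/a_n)$ and $D$ is diagonal with
entries $\rho_i/(nw_n)$. This matrix is similar to $D^{-1/2}AD^{-1/2}$.

We argue as in the proof of Ostrowski's theorem \cite[Section 4.5]{HJ}. By
Sylvester's law of inertia, $n\mu_{\kappa_nK}((-\infty,t])$ is the number of
nonpositive eigenvalues of
\[
A-tD=(A-tI)-t(D-I).
\]
The matrix $t(D-I)$ is the sum of a diagonal matrix of norm at most
$\varepsilon|t|$ and a diagonal matrix of rank at most $r_n(\varepsilon)$. By
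Weyl's inequalities, the first moves each eigenvalue by at most
$\varepsilon|t|$, and the second changes the number of nonpositive eigenvalues
by at most $r_n(\varepsilon)$. Hence, for all real $t$,
\[
\mu_A((-\infty,t-\varepsilon|t|])-\frac{r_n(\varepsilon)}n
\leq\mu_{\kappa_nK}((-\infty,t])
\leq\mu_A((-\infty,t+\varepsilon|t|])+\frac{r_n(\varepsilon)}n .
\]
Let $n\to\infty$, using Theorem~\ref{th:iid} and Lemma~\ref{le:rows}, and then
let $\varepsilon\to0$ along a sequence. Almost surely, the distribution function
of $\mu_{\kappa_nK}$ converges to that of $\mu_\alpha$ at each continuity point
of the latter.
\end{proof}

\appendix
\section{Self-adjointness on the PWIT}

For $b=\infty$ the following statement is \cite[Proposition A.2]{BCC}, and we
borrow from there the idea of a subcritical forest of heavy edges. In place of
the Green formula and the exhaustion of the tree used in that paper, we observe
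that the remaining edges form a bounded operator.

\begin{prop}\label{pr:sa}
Let $\alpha\in(0,2)$. Almost surely, $\bT_b$ is essentially self-adjoint on
$\cD$ for every $b\in(0,\infty]$.
\end{prop}

\begin{proof}
For $c>0$, define the i.i.d.\ variables
$\tau_v=\min\{t\geq0:\sum_{j>t}\xi_{vj}^2\leq c\}$, $v\in V$. At the root, let
$N$ be the last index $j$ with $\Gamma_j<j/2$, or $0$ if there is none. Since
\[
\dP(\Gamma_j<j/2)\leq e^{j/2}\,\dE e^{-\Gamma_j}=(\sqrt e/2)^j,
\]
we have $\dE N<\infty$. If $c\geq\sum_j(2/j)^{2/\alpha}$ then
$\tau_\eset\leq N$, and $\tau_\eset=0$ as soon as $c\geq\sum_j\xi_j^2$. By
dominated convergence we can fix $c$ such that $\dE\tau_\eset<1$.

Call the edge $\{v,vj\}$ heavy if $j\leq\tau_v$. The descendants of a vertex
along heavy edges form a subcritical Galton--Watson tree. So a.s.\ every
connected component of heavy edges is finite. On $\cD$, write
\[
\bT_b=H+R+R^*,\qquad R\delta_v=\sum_{j>\tau_v}\bT_b(v,vj)\,\delta_{vj},
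\]
where $H$ retains the entries of $\bT_b$ on heavy edges. The operator $H$ is a
direct sum of finite symmetric matrices. Hence $(H\pm iI)\cD=\cD$, and $H$ is
essentially self-adjoint on $\cD$. The vectors $R\delta_v$ have disjoint
supports and norms at most $\sqrt c$, so $\|R\|\leq\sqrt c$. Adding a bounded
symmetric operator preserves essential self-adjointness
\cite[Theorem X.12]{RS}, and the proof is complete.
\end{proof}

\end{document}
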